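\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lind}{ld}
\DeclareMathOperator{\linp}{lin}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{remark}
\newtheorem{quest}[thm]{\bf Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Square-zero matrices and absolutely Koszul algebras]{Square-zero matrices and the absolutely Koszul property of Veronese and Segre rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

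\begin{document}

\begin{abstract}
Using machine computations, H.~D.~Nguyen showed that many Veronese subrings and Segre products of polynomial rings are not absolutely Koszul. We give a short proof by hand, based on square-zero matrices of linear forms. It works over any field and covers the Veronese rings that were left open. This completes the classification of the absolutely Koszul Veronese subrings of polynomial rings in characteristic $0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a standard graded algebra over a field $k$. The Poincar\'e series of a finitely generated graded $R$-module need not be rational. Even over a Koszul algebra these series may fail to have a common denominator, as Roos showed \cite{Roos}. Herzog and Iyengar \cite{HIy} proved that the modules of finite \emph{linearity defect} do have rational Poincar\'e series with a common denominator. When all finitely generated graded modules have finite linearity defect, $R$ is called \emph{absolutely Koszul} \cite{IyR}.

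Conca, De Negri and Rossi \cite{CDR} asked whether this property survives the passage to Veronese subrings and Segre products. The first rings to examine are
\[
V_{n,c}=k[x_1,\ldots,x_n]^{(c)} \qquad\text{and}\qquad S_{m,n}=k[x_iy_j: 1\le i\le m,\ 1\le j\le n].
\]
Conca, Iyengar, Nguyen and R\"omer obtained the following positive result.

\begin{prop}[{\cite[Corollary 5.4 and Proposition 5.9]{CINR}}]
\label{prop_positive}
Suppose that $\chara k=0$. The ring $V_{n,c}$ is absolutely Koszul if $n\le 3$, if $n=4$ and $c\le 4$, or if $n\le 6$ and $c=2$. For $m\le n$, the ring $S_{m,n}$ is absolutely Koszul if $m\le 2$, if $m=3$ and $n\le 5$, or if $m=n=4$.
\end{prop}

Still in characteristic $0$, Nguyen \cite[Theorems 1.4 and 1.5]{Ng} proved that no other $S_{m,n}$ is absolutely Koszul, and no other $V_{n,c}$ with $2\le c\le 5$. His argument treats six rings. In an artinian quotient of each, with between $10$ and $59$ variables, a Macaulay2 search finds two linear forms with suitable annihilators. Betti splittings then show that these forms generate ideals of infinite linearity defect. He asked for a more conceptual proof, and whether the result extends to $c\ge 6$. We give such a proof, which also yields the extension.

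\begin{thm}
\label{thm_Veronese}
Over any field, $V_{n,c}$ fails to be absolutely Koszul whenever
\begin{enumerate}[\quad\rm(1)]
\item $c=2$ and $n\ge 7$, or
\item $c\in\{3,4\}$ and $n\ge 5$, or
\item $c\ge 5$ and $n\ge 4$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm_Segre}
Over any field, $S_{m,n}$ fails to be absolutely Koszul whenever
\begin{enumerate}[\quad\rm(1)]
\item $m=3$ and $n\ge 6$, or
\item $m\ge 4$ and $n\ge 5$.
\end{enumerate}
\end{thm}

In characteristic $0$, therefore, both lists in Proposition \ref{prop_positive} are complete (for $c\ge 2$). Proposition \ref{prop_positive} is needed only for this conclusion.

The idea is as follows. Let $\Phi$ be a square matrix of linear forms with $\Phi^2=0$, whose kernel and image agree in degrees $0$ and $1$. The periodic complex defined by $\Phi$ is then a linear strand of the minimal resolution of its cokernel. If this complex is exact, the $h$-polynomial of $R$ vanishes at $-1$. If it is not, the cokernel has infinite linearity defect. We never need to know the rest of the resolution.

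Allowing matrices of any size is what removes the search. Two square-zero matrices can be combined into a third, whose homology is bounded by their iterated homology. In every case but one, it suffices to combine three or four matrices coming from $2\times2$ determinantal relations. For the remaining ring $S_{3,6}$ we use one such relation on a plane sextic.

Section \ref{sect_background} fixes notation. Section \ref{sect_criterion} contains the criterion and the tools for constructing matrices; its relation to earlier work is described in Remark \ref{rem_credit}. Theorem \ref{thm_Segre} is proved in Section \ref{sect_Segre}, and Theorem \ref{thm_Veronese} in Section \ref{sect_Veronese}, which ends with a question.

\section{Background}
\label{sect_background}

Throughout, $R$ is a standard graded $k$-algebra with graded maximal ideal $\mm$, and modules are finitely generated and graded. We write the Hilbert series of $R$ as $HS_R(t)=h_R(t)/(1-t)^{\dim R}$. The Hilbert series of a module has no poles other than $0$ and $1$. We refer to \cite{BH} for standard commutative algebra.

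\subsection{Linearity defect}
Let $F$ be the minimal graded free resolution of a module $M$. Erasing all entries of degree at least $2$ from the matrices of $F$ gives a complex $\linp F$, the \emph{linear part} of $F$; see \cite{HIy} or \cite[Section 2]{CINR}. One sets
\[
\lind_R M=\sup\{i: H_i(\linp F)\neq 0\}.
\]
The complex $\linp F$ is the direct sum of its \emph{strands}. The $j$-th strand is spanned in homological degree $i$ by the basis elements of $F_i$ of degree $i+j$.

\subsection{Absolutely Koszul rings}
The following special case of \cite[Proposition 2.3]{CINR} reduces each theorem to its minimal cases. We include a proof.

\begin{lem}
\label{lem_retract}
Let $R'\subseteq R$ be either $V_{n',c}\subseteq V_{n,c}$ or $S_{m',n'}\subseteq S_{m,n}$, where $m'\le m$ and $n'\le n$. If $R'$ is not absolutely Koszul, then neither is $R$.
\end{lem}

\begin{proof}
Define the weight of a monomial to be its degree in the variables not occurring in $R'$. This is a second grading of $R$, with weight zero part $R'$. View an $R'$-module $M$ as an $R$-module concentrated in weight zero. Its minimal $R$-free resolution $F$ is bigraded, with basis elements of non-negative weight. The weight zero part $F'$ of $F$ is therefore the minimal $R'$-free resolution of $M$, and $\linp F'$ is the weight zero part of $\linp F$. Hence $\lind_R M\ge \lind_{R'}M$.
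\end{proof}

\section{A criterion for non-absolutely Koszul rings}
\label{sect_criterion}

A \emph{differential} over $R$ is an $r\times r$ matrix $\Phi$, with $r\ge 1$ and entries in $R_1$, such that $\Phi^2=0$. Its homology on a module $N$ is the graded module
\[
H(\Phi,N)=\Ker(\Phi\colon N^r\to N^r)/\Phi N^r,
\]
with the grading inherited from $N$. We call $\Phi$ \emph{linearly exact on $N$} if $H(\Phi,N)_i=0$ for $i\le 1$. When $N=R$ we just say \emph{linearly exact}.

\begin{prop}
\label{prop_criterion}
Suppose that $R$ has a linearly exact differential $\Phi$ and that $h_R(-1)\neq 0$. Then $M=R^r/\Phi R^r$ has infinite linearity defect, so $R$ is not absolutely Koszul.
\end{prop}

\begin{proof}
Let $F$ be the minimal resolution of $M$. Each $F_i$ is generated in degrees at least $i$, so the elements of degree $i$ in $F_i$ generate a subcomplex $E$ of $F$. This is the $0$-th strand of $\linp F$. We claim that $E$ is the complex
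\[
\cdots\xrightarrow{\ \Phi\ }R(-2)^r\xrightarrow{\ \Phi\ }R(-1)^r\xrightarrow{\ \Phi\ }R^r\to 0.
\]
Certainly $E_0=R^r$. Assume the claim up to homological degree $i$, and let $Z$ be the kernel of $F_i\to F_{i-1}$, where $F_{-1}=M$. By minimality, $(F_{i+1})_{i+1}$ maps isomorphically onto $Z_{i+1}$, and
\[
Z_{i+1}\subseteq(\mm F_i)_{i+1}=(E_i)_{i+1}=R_1^r.
\]
The space $Z_{i+1}$ is spanned by the columns of $\Phi$. For $i=0$ this is the definition of $M$, and for $i\ge1$ it is the condition $H(\Phi,R)_1=0$. The columns are linearly independent because $H(\Phi,R)_0=0$. The claim follows by induction.

Thus $H_i(E)\cong H(\Phi,R)(-i)$ for all $i\ge1$. If $H(\Phi,R)$ were zero, $E$ would resolve $M$, and $HS_M(t)=r\,HS_R(t)/(1+t)$ would have a pole at $-1$. So $H_i(E)\ne0$ for all $i\ge 1$. Since $E$ is a direct summand of $\linp F$, we get $\lind_RM=\infty$.
\end{proof}

The next three lemmas serve to construct linearly exact differentials.

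\begin{lem}
\label{lem_lift}
The algebra $R$ has a linearly exact differential if one of the following algebras has one:
\begin{enumerate}[\quad\rm(1)]
\item $R\otimes_k\overline k$, where $\overline k$ is the algebraic closure of $k$;
\item $R/(\ell)$, where $\ell\in R_1$ is a non-zerodivisor.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The differential is defined, and linearly exact, over $R\otimes_kk'$ for some finite extension $k'$ of $k$. A $k$-basis of $k'$ turns it into a larger matrix over $R$ with the same homology.

(2) Lift the differential $\Phi$ to a matrix $A$ of linear forms over $R$. Then $A^2=\ell B$ for a matrix $B$ of linear forms, and $AB=BA$ because $\ell$ is regular. Hence
\[
\Theta=\begin{pmatrix}A&-\ell\\ B&-A\end{pmatrix}
\]
is a differential over $R$. The surjection $R^r\oplus R^r\to (R/(\ell))^r$ sending $(v,w)$ to the class of $v$ intertwines $\Theta$ and $\Phi$. Its kernel is acyclic: if $\Theta(\ell v,w)=0$, then $w=Av$, and so $(\ell v,w)=\Theta(0,-v)$. Therefore $H(\Theta,R)\cong H(\Phi,R/(\ell))$.
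\end{proof}

By part (1), \emph{we may and do assume that $k$ is algebraically closed whenever we construct differentials}. For differentials $\Phi_1,\ldots,\Phi_s$ over $R$, define the iterated homology recursively by
\[
H(\Phi_s,\ldots,\Phi_1;N)=H(\Phi_s,\ldots,\Phi_2;H(\Phi_1,N)).
\]

\begin{lem}
\label{lem_combine}
If $H(\Phi_s,\ldots,\Phi_1;N)$ vanishes in degrees at most $1$, then some differential over $R$ is linearly exact on $N$.
\end{lem}

\begin{proof}
The case $s=1$ is trivial. Otherwise put $\Phi=\Phi_1$. By induction on $s$, there is a differential $\Psi$ that is linearly exact on $H(\Phi,N)$. Let $r$ and $r'$ be the sizes of $\Phi$ and $\Psi$, and consider the matrices
\[
d=\begin{pmatrix}\Phi\otimes1&0\\0&-\Phi\otimes 1\end{pmatrix},\qquad
e=\begin{pmatrix}0&1\otimes\Psi\\1\otimes\Psi&0\end{pmatrix},
\]
acting on $V=N^{2rr'}$. They satisfy $d^2=e^2=de+ed=0$, so $d+\lambda e$ is a differential for every $\lambda\in k$. Moreover, $e$ induces a map $\bar e$ on $W=H(d,N)$. The homology of $\bar e$ consists of two copies of $H(\Psi,H(\Phi,N))$, so it vanishes in degrees at most $1$.

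For each $i$, all but finitely many $\lambda$ satisfy
\begin{equation}
\label{eq_rank}
\rank\,(d+\lambda e)|_{V_i}\ \ge\ \rank d|_{V_i}+\rank\bar e|_{W_i}.
\end{equation}
To see this, choose $v_1,\ldots,v_p\in V_i$ such that the $dv_j$ form a basis of $dV_i$. Choose $w_1,\ldots,w_q\in V_i\cap\Ker d$, where $q=\rank\bar e|_{W_i}$, such that the $ew_j$ are linearly independent modulo $dV_i$. The $p+q$ vectors $dv_j+\lambda ev_j$ and $ew_j$ are independent for $\lambda=0$, hence for all but finitely many $\lambda$. For $\lambda\ne0$ they lie in $(d+\lambda e)V_i$. This proves \eqref{eq_rank}.

Only finitely many $V_i$ with $i\le 1$ are non-zero. So for a general $\lambda$ and all $i\le1$, applying \eqref{eq_rank} in degrees $i$ and $i-1$ gives
\[
\dim H(d+\lambda e,N)_i\le\dim W_i-\rank\bar e|_{W_i}-\rank\bar e|_{W_{i-1}}=0. \qedhere
\]
\end{proof}

Our building blocks are the following $4\times4$ matrices. Let $S$ be a graded or bigraded ring containing $R$. Let $f=(f_1,f_2)$ and $g=(g_1,g_2)$ be pairs of homogeneous elements of $S$, of degrees $\deg f$ and $\deg g$, such that all products $f_ig_j$ lie in $R_1$. Write $[f,v]=f_1v_2-f_2v_1$, and define $\Phi(f,g)$ on $S^2\oplus S^2$ by
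\[
\Phi(f,g)\colon (v,w)\longmapsto\bigl([g,w]\,f,\ [f,v]\,g\bigr).
\]
This is a differential over $R$, since $[f,f]=[g,g]=0$. Its homology on an $S$-module is again an $S$-module.

\begin{lem}
\label{lem_block}
If $f$ and $g$ are both regular sequences on the $S$-module $N$, then
\[
H(\Phi(f,g),N)\cong (N/gN)(-\deg f)\oplus(N/fN)(-\deg g).
\]
\end{lem}

\begin{proof}
The pair $(v,w)$ is a cycle if and only if $[f,v]=[g,w]=0$. By exactness of the Koszul complexes, this means that $v=\mu f$ and $w=\nu g$ for unique $\mu,\nu\in N$. Such a cycle is a boundary if and only if $\mu\in gN$ and $\nu\in fN$.
\end{proof}

Suppose that $R$ is a Segre or Veronese subring of a polynomial ring $S$. Restricting to the degrees that occur in $R$ commutes with taking homology. To apply Lemma \ref{lem_combine} with $N=R$, we may therefore compute the iterated homology on $S$. It has to vanish in bidegrees $(0,0)$ and $(1,1)$ for $S_{m,n}$, and in degrees $0$ and $c$ for $V_{n,c}$.

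\begin{rem}
\label{rem_credit}
Proposition \ref{prop_criterion} is closest to Nguyen's criterion \cite[Lemma 3.2 and Corollary 3.3]{Ng}, which grew out of an example of Roos \cite{Roos}. That criterion also starts from two maps whose composites vanish, but it imposes Betti splitting conditions on their kernels. The pairs $l_1,l_2$ used for his six rings give linearly exact differentials $\left(\begin{smallmatrix}0&l_1\\ l_2&0\end{smallmatrix}\right)$. When such a matrix has no homology at all, $l_1,l_2$ is an exact pair of zero divisors in the sense of \cite{HS}. The value $h_R(-1)$ first appeared in this subject as an obstruction to the stronger Backelin--Roos property \cite[Corollary 3.13]{CINR}, and it guided the search in \cite{Ng}.

Our use of $h_R(-1)$ parallels the Euler characteristic argument for the incoherence of groups; see the proof of \cite[Proposition 2.11]{KKW}, and see \cite{Gel} for the link between coherence and the absolutely Koszul property. The matrix in Lemma \ref{lem_lift}(2) comes from the construction of Shamash and Eisenbud \cite{Sha,Eis}. The one in Lemma \ref{lem_combine} is a form of the tensor product of matrix factorizations \cite{Yos}.
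\end{rem}

\section{Segre products}
\label{sect_Segre}

Let $S=k[x_1,\ldots,x_m,y_1,\ldots,y_n]$, with $\deg x_i=(1,0)$ and $\deg y_j=(0,1)$. It is classical that $S_{m,n}$ is Cohen--Macaulay of dimension $m+n-1$, with $h$-polynomial $\sum_i\binom{m-1}{i}\binom{n-1}{i}t^i$. In particular,
\begin{equation}
\label{eq_hSegre}
h_{S_{3,6}}(-1)=1-10+10=1,\qquad h_{S_{4,5}}(-1)=1-12+18-4=3.
\end{equation}

\begin{prop}
\label{prop_S36}
The ring $R=S_{3,6}$ has a linearly exact differential.
\end{prop}

\begin{proof}
We construct a curve with two pencils, and then embed it as a linear section of $\PP^2\times\PP^5$.

\textsf{Step 1}: \emph{There is a smooth plane sextic $C$ with base-point-free line bundles $L_1$ and $L_2$, of degrees $10$ and $11$, such that $h^0(L_1)=h^0(L_2)=2$ and $h^0(L_1\otimes L_2(-2))=0$.}

Let $P$ and $Q$ be cubics, each a union of three lines, meeting transversally in a grid of nine points $p_1,\ldots,p_9$. The sextics in the ideal $(P,Q)$ are the sections of the very ample bundle $\Oc(3,1)$ on the blow-up of these points, which lies in $\PP^2\times\PP^1$. A general one is smooth, by transversality at the $p_i$ and by Bertini's theorem elsewhere. Hence a general sextic $C$ through $p_1,\ldots,p_8$ is smooth. It also avoids $p_9$, because the four grid lines that miss $p_9$ cover the other eight points. The genus of $C$ is $10$.

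The line bundle $L_1=\Oc_C(3)(-p_1-\cdots-p_8)$ has degree $10$ and is generated by $P$ and $Q$. Its sections are the cubics through $p_1,\ldots,p_8$, and these are spanned by $P$ and $Q$ by the Cayley--Bacharach theorem.

Let $L_2$ be a general point of the $10$-dimensional variety of line bundles of degree $11$. The effective classes of degree $9$ form a family of dimension at most $9$, so $h^0(L_1\otimes L_2(-2))=0$. The classes $\omega_C(p-D)$, with $p\in C$ and $D$ effective of degree $8$, also form a family of dimension at most $9$. So $h^1(L_2(-p))=0$ for every $p\in C$. By Riemann--Roch, $h^0(L_2)=2$ and $h^0(L_2(-p))=1$ for every $p$, as required.

\textsf{Step 2}: \emph{The ring $U=\bigoplus_{i\ge0}H^0(C,(L_1\otimes L_2)^{i})$ is the quotient of $R$ by a regular sequence of linear forms.}

We use the classical determinantal representation of plane curves \cite[Proposition 3.1(a)]{Bea}, which holds over any field. It says that if $L$ is a line bundle of degree $\gamma-1$ with $h^0(L)=0$ on a smooth plane curve of degree $\delta$ and genus $\gamma$, then there is an exact sequence
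\[
0\to\Oc_{\PP^2}(-1)^\delta\xrightarrow{\ A\ }\Oc_{\PP^2}^\delta\to L(1)\to0.
\]
Apply this to $L=L_1\otimes L_2(-2)$, with $\delta=6$. The six entries of $(y_1,\ldots,y_6)A$ lie in $R_1$. They define the subscheme $\Proj\Sym (L(1))$ of $\PP^2\times\PP^5$. As $L(1)$ is a line bundle on $C$, this subscheme is isomorphic to $C$, and $\Oc(1,1)$ restricts to $L(2)=L_1\otimes L_2$.

The quotient of $R$ by these six forms thus has dimension $2$. Since $R$ is Cohen--Macaulay of dimension $8$, the forms are a regular sequence and the quotient has depth $2$. It is therefore the full section ring $U$.

\textsf{Step 3}: Let $f$ and $g$ be bases of $H^0(L_1)$ and $H^0(L_2)$, viewed in the domain $\bigoplus_{i,j\ge 0}H^0(L_1^i\otimes L_2^j)$. Then $\Phi(f,g)$ is a differential over $U$. We check that it is linearly exact, using the base-point-free pencil trick.

A cycle $(v,w)$ satisfies $[f,v]=[g,w]=0$. In degree $0$ this forces $v=w=0$. In degree $1$, the entries of $v$ are sections of $L_1\otimes L_2$. Since $f_1$ and $f_2$ have no common zero, $v=\mu f$ with $\mu\in H^0(L_2)=kg_1+kg_2$. Likewise $w=\nu g$ with $\nu\in kf_1+kf_2$. So $(v,w)$ is a boundary. Six applications of Lemma \ref{lem_lift}(2) finish the proof.
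\end{proof}

\begin{prop}
\label{prop_S45}
If $m,n\ge4$, then $S_{m,n}$ has a linearly exact differential.
\end{prop}

\begin{proof}
Take
\begin{gather*}
\Phi_1=\Phi\bigl((x_1,x_2),(y_1,y_2)\bigr),\qquad \Phi_2=\Phi\bigl((x_3,x_4),(y_3,y_4)\bigr),\\
\Phi_3=\Phi\bigl((x_1+x_3,x_2+x_4),(y_1+y_3,y_2+y_4)\bigr).
\end{gather*}
By Lemma \ref{lem_block}, used twice, $H(\Phi_2,\Phi_1;S)$ is the direct sum of a module generated in bidegree $(2,0)$, a module generated in bidegree $(0,2)$, and the two modules
\[
\bigl(S/(x_1,x_2,y_3,y_4)\bigr)(-1,-1),\qquad \bigl(S/(x_3,x_4,y_1,y_2)\bigr)(-1,-1).
\]
The first two summands already vanish in bidegrees $(0,0)$ and $(1,1)$. On each of the last two, both pairs defining $\Phi_3$ are regular sequences. So the homology of $\Phi_3$ on them is generated in bidegrees $(2,1)$ and $(1,2)$, again by Lemma \ref{lem_block}. Now Lemma \ref{lem_combine} applies.
\end{proof}

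\begin{proof}[Proof of Theorem \ref{thm_Segre}]
By Lemma \ref{lem_retract}, it suffices to treat $S_{3,6}$ and $S_{4,5}$. Propositions \ref{prop_S36} and \ref{prop_S45}, together with \eqref{eq_hSegre}, verify the hypotheses of Proposition \ref{prop_criterion} for these rings.
\end{proof}

\section{Veronese rings}
\label{sect_Veronese}

Let $S=k[x_1,\ldots,x_n]$, and put $a=\lceil c/2\rceil$ and $b=\lfloor c/2\rfloor$.

\begin{prop}
\label{prop_Veronese}
The ring $V_{n,c}$ has a linearly exact differential if $c=2$ and $n\ge6$, if $c=3$ and $n\ge5$, or if $c\ge4$ and $n\ge4$.
\end{prop}

\begin{proof}
Take
\[
\Phi_1=\Phi\bigl((x_1^a,x_2^a),(x_1^b,x_2^b)\bigr),\qquad \Phi_2=\Phi\bigl((x_3^a,x_4^a),(x_3^b,x_4^b)\bigr).
\]
By Lemma \ref{lem_block}, used twice, $H(\Phi_2,\Phi_1;S)$ is a direct sum of modules
\[
N_{p,q}(p+q-2c),\qquad\text{where } N_{p,q}=S/(x_1^p,x_2^p,x_3^q,x_4^q)\text{ and }p,q\in\{a,b\}.
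\]
These vanish in degree $0$. In view of Lemma \ref{lem_combine}, it remains to find further differentials whose iterated homology on each $N_{p,q}$ vanishes in degree $p+q-c$.

\textsf{Case 1}: $c=2$. Here $p=q=1$. By Lemma \ref{lem_block}, the homology of $\Phi((x_5,x_6),(x_5,x_6))$ on $N_{1,1}$ is generated in degree $1$. So it vanishes in degree $p+q-c=0$.

\textsf{Case 2}: $c\ge3$. Set
\[
(z,z')=\begin{cases}
(x_3x_4,\ x_1x_2)&\text{if $c$ is even},\\
(x_3,\ x_1)&\text{if $c\ge5$ is odd},\\
(x_5,\ x_5)&\text{if $c=3$}.
\end{cases}
\]
Then $u=(x_1x_2)^{a-1}z$ and $u'=(x_3x_4)^{a-1}z'$ are monomials of degree $c$. Take
\[
\Phi_3=\Phi(f,zf),\quad f=(x_1^{a-1},x_2^{a-1}),\qquad
\Phi_4=\Phi(f',z'f'),\quad f'=(x_3^{a-1},x_4^{a-1}).
\]
Let $N$ be a module killed by $x_1^a,\ldots,x_4^a$. Since $2a-2\ge a$, it is killed by $f_1^2$ and $f_2^2$. Hence $\Phi_3$ acts on $N^4$ by
\[
(v_1,v_2,w_1,w_2)\longmapsto u\cdot(-w_1,w_2,-v_1,v_2),
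\]
and its homology consists of four copies of $H(u,N)=(0:_Nu)/uN$. The same holds for $\Phi_4$ and $u'$. So we must show that $H(u',H(u,N_{p,q}))$ vanishes in degree $p+q-c$. This is clear when $p+q<c$, and three possibilities remain.

\begin{enumerate}[\quad\rm(i)]
\item $(p,q)=(a,b)$, in degree $0$. This covers all summands when $c$ is even. The monomial $u$ is non-zero in $N_{a,b}$, so already $H(u,N_{a,b})_0=0$.

\item $c$ is odd and $(p,q)=(b,a)$, in degree $0$. Now $a-1=b$, so $u$ kills $N_{b,a}$ and $H(u,N_{b,a})=N_{b,a}$. The monomial $u'$ is non-zero in $N_{b,a}$, so $H(u',N_{b,a})_0=0$.

\item $c$ is odd and $(p,q)=(a,a)$, in degree $1$. In $N_{a,a}$ we have $ux_1=ux_2=0$, while the $ux_i$ with $i\ge3$ are distinct non-zero monomials. So $x_1,x_2$ is a basis of $H(u,N_{a,a})_1$. The monomials $u'x_1$ and $u'x_2$ are distinct and non-zero in $N_{a,a}$. Neither is divisible by $u$, as their degree in the variables $x_1,x_2$ is less than $2b$. Thus $u'$ is injective on $H(u,N_{a,a})_1$. \qedhere
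\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Veronese}]
By Lemma \ref{lem_retract}, it suffices to treat $V_{7,2}$, $V_{5,3}$, $V_{5,4}$, and $V_{4,c}$ for $c\ge5$. By Propositions \ref{prop_criterion} and \ref{prop_Veronese}, we only need to check that their $h$-polynomials do not vanish at $-1$.

The elements $x_1^c,\ldots,x_n^c$ are a regular system of parameters of degree $1$ in $V_{n,c}$, in the sense that they form a regular sequence with artinian quotient. So the coefficient $h_i$ of the $h$-polynomial counts the monomials of degree $ic$ whose exponents are all less than $c$. For the first three rings, in order, the value at $-1$ is
\[
1-21+35-7=8,\qquad 1-30+45-5=11,\qquad 1-65+155-35=56.
\]

For $V_{4,c}$ we have $h_0+h_1+h_2+h_3=c^3$, since three of the exponents determine the fourth. Also $h_1=\binom{c+3}{3}-4$. Finally $h_3=\binom{c-1}{3}$, since the monomials counted by $h_3$ are the quotients of $(x_1x_2x_3x_4)^{c-1}$ by the monomials of degree $c-4$. Therefore
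\[
h_{V_{4,c}}(-1)=c^3-2h_1-2h_3=\frac{(c-4)(c^2+4c-6)}{3},
\]
which is positive for $c\ge5$.
\end{proof}

The rings $S_{4,4}$, $V_{6,2}$ and $V_{4,4}$ also have linearly exact differentials, by Propositions \ref{prop_S45} and \ref{prop_Veronese}. Their $h$-polynomials vanish at $-1$, in agreement with Proposition \ref{prop_positive}. In all the minimal cases of our theorems the value at $-1$ is positive, and one may wonder whether this alone is enough.

\begin{quest}
If $R$ is absolutely Koszul and is not a polynomial ring, must $h_R(-1)\le0$?
\end{quest}

For Koszul algebras with the Backelin--Roos property, the answer is yes by \cite[Corollary 3.13]{CINR}.

\end{document}
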